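\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Tr}{Tr}

\title{Generic quantum rigidity over arbitrary finite quantum sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

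\begin{document}
\maketitle

\begin{abstract}
Chirvasitu, So{\l}tan and Wasilewski proved that a generic quantum graph on a tracial matrix algebra has no quantum symmetries. We settle the corresponding question for every finite quantum set, tracial or not, and every choice of edge dimensions. Outside four explicit families, the generic quantum automorphism group is that of an explicit classical graph carried by the one-dimensional summands. Inside those families there is generically a non-trivial classical automorphism. It follows that an Erd\H{o}s--R\'enyi quantum graph on any large quantum set is quantum-rigid with overwhelming probability.

We also compute the generic quantum automorphism group of an operator system in a finite-dimensional $C^*$-algebra with a faithful trace. In the rigid range the algebra is generated by the degree matrix and its first iterate, which had been checked by computer for $M_n$ with $n\le 8$.
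\end{abstract}

\noindent{\em Key words: degree matrix; Grassmannian; operator system; quantum automorphism group; quantum graph; quantum set; Zariski topology}

\medskip
\noindent MSC 2020: 46L67; 20G42; 47L25; 05C25; 05C80

\tableofcontents

\section*{Introduction}

A large random graph has neither symmetries \cite{ER} nor quantum symmetries \cite{LMR,CW}. For quantum graphs the first statement was proved by Chirvasitu and Wasilewski \cite{CW}, and the second by Chirvasitu, So{\l}tan and Wasilewski \cite[Theorem 0.8]{CSW}: if $n\ge3$ and $2\le d\le n^2-3$, a generic $(d+1)$-dimensional operator system in $M_n$ has trivial quantum automorphism group. That theorem leaves several questions open:
\begin{itemize}[wide]
\item it concerns a single matrix block with its trace, whereas quantum graphs live on arbitrary finite quantum sets \cite{MRV,BCE,Was};
\item it does not identify the generic quantum group at the ends of the range;
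\item and the simpler mechanism proposed in \cite[\S3]{CSW}, that the degree matrix and its first iterate generate $M_n$, is verified there only for $n\le8$.
\end{itemize}
We address all three. There are two notions of quantum automorphism group in \cite{CSW}, one for subspaces and one for adjacency matrices, and we extend the theorem for each.

Throughout,
\[
B=\bigoplus_{a\in I}M_{n_a}\le M_\ell,\qquad \ell:=\sum_a n_a,
\]
and $z_a$ is the unit of the block $M_{n_a}$. A property holds \emph{generically} on a product of Grassmannians if it holds on a non-empty open set in the real Zariski topology. For a subspace $T$ of matrices with orthonormal basis $(X_i)$ we write
\[
\Phi_T(x):=\sum_i X_ixX_i^*,\qquad \Psi_T(y):=\sum_i X_i^*yX_i .
\]

\begin{definition}
Let $\tau$ be a faithful tracial state on $B$. An \emph{operator $d$-system} is a unital self-adjoint subspace $\cS\le B$ of dimension $d+1$. We let $\Qut(\cS\le B)$ be the universal compact quantum group acting on $(B,\tau)$ and preserving $\cS$. Using the inner product of $\tau$, put $D:=\Phi_\cS(1)$ and $D_2:=\Phi_\cS(D)$.
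\end{definition}

\begin{theorem}\label{th:sys}
Let $\tau$ be any faithful tracial state on $B$, and $\cS\le B$ a generic operator $d$-system.
\begin{enumerate}[(1),wide]
\item If $2\le d\le\dim B-3$ and $B\not\cong M_2\oplus\bC$, then the products $D^iD_2^j$, $0\le i,j<\ell$, span $B$, and $\Qut(\cS\le B)$ is trivial.
\item If $\ell\ge3$ and $d\in\{1,\dim B-2\}$, then $\Qut(\cS\le B)$ is the dual of the free group of rank $\ell-|I|$.
\item If $B=M_2\oplus\bC$ and $d=2$, then $\Qut(\cS\le B)\cong\mathbb Z/2$.
\end{enumerate}
For $B=M_n$, (1) and (2) also hold for the quantum automorphism group of the adjacency matrix $\Phi_\cS$.
\end{theorem}

In particular the $D^iD_2^j$ are generically a basis of $M_n$ for all $n\ge 3$ and $2\le d\le n^2-3$. We turn next to adjacency matrices, in the generality of \cite{Was}.

\begin{definition}
A \emph{finite quantum set} is a pair $(B,\psi)$ with $\psi=\sum_a\Tr(\rho_a\,\cdot\,)$, where $\rho_a>0$ and $\Tr\rho_a^{-1}=1$. The normalization says that $mm^*=\id$ for the multiplication $m$. The block $a$ is \emph{tracial} if $\rho_a$ is scalar, that is, $\rho_a=n_a$.

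A (reflexive, undirected) \emph{quantum graph} $\cG$ on $(B,\psi)$ is a completely positive map $A:B\to B$ such that
\[
m(A\otimes A)m^*=A,\qquad m(A\otimes\id)m^*=\id,
\]
and $\Tr(\rho^{1/2}y\rho^{1/2}Ax)$ is symmetric in $x,y$. We let $\Qut(\cG)$ be the universal compact quantum group acting on $(B,\psi)$ and commuting with $A$ \cite{MRV,BCE}.
\end{definition}

Quantum graphs correspond to families of subspaces $T_{ab}\le M_{n_a\times n_b}$ with $T_{ba}=T_{ab}^*$ and $\rho_a^{-1/2}\in T_{aa}$. The components $A_{ab}:M_{n_b}\to M_{n_a}$ of $A$ are
\begin{equation}\label{eq:A}
A_{ab}(x)=\Phi_{T_{ab}}\bigl(\rho_b^{1/2}x\rho_b^{1/2}\bigr),
\end{equation}
for the Hilbert--Schmidt inner product (see \cite{Was} and Section \ref{se:fix}). The \emph{type} of $\cG$ is the family $d_{ab}:=\dim T_{ab}-\delta_{ab}$. The graphs of a given type form a product of real and complex Grassmannians. Put
\[
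c_{ab}:=\min(d_{ab},\ n_an_b-\delta_{ab}-d_{ab}),\qquad Q:=\{a:n_a\ge2\},\qquad C:=\{a:n_a=1\}.
\]
An edge $ab$ is \emph{active} if $c_{ab}>0$. An active edge at $a\in Q$ is a \emph{loop} if $b=a$, and a \emph{leg} if $b\in C$. For a self-adjoint matrix $Y$, let $r(Y)$ be the codimension of its largest eigenspace.

\begin{definition}\label{def:deg}
A type is \emph{degenerate} if some $a\in Q$ satisfies one of the following.
\begin{enumerate}[(D1)]
\item $r(\rho_a)+\sum_bc_{ab}n_b<n_a$.
\item The block $a$ is tracial, its only active edge is a loop, and $c_{aa}=1$.
\item $n_a=2k\ge4$, and all active edges at $a$ are legs with $c_{ab}=k$. Moreover, either $a$ is tracial and has exactly two legs, or $\rho_a$ has two eigenvalues of multiplicity $k$ and $a$ has exactly one leg.
\item There is $b\ne a$ with $n_b=n_a$ such that both blocks are tracial, $ab$ is the only active edge at either of them, and $c_{ab}=1$ or $c_{ab}=n_a=2$.
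\end{enumerate}
A \emph{switch} is a tracial block $M_2$ whose active edges are exactly two legs.

The \emph{skeleton} $\Gamma$ of a type is the classical graph on $C$ whose edges are the pairs with $d_{uv}=1$, together with the following marked subsets, for $a\in Q$:
\begin{itemize}
\item $K_a:=\{u\in C:d_{au}=n_a\}$ and $L_a:=\{u\in C:c_{au}>0\}$;
\item the singletons in $L_a$, if $a$ is not a switch.
\end{itemize}
Its quantum automorphism group $\Qut(\Gamma)$ is required to fix the indicator functions of the marked sets.
\end{definition}

\begin{theorem}\label{th:main}
Let $\cG$ be a generic quantum graph of a given type on any finite quantum set.
\begin{enumerate}[(1),wide]
\item If the type is degenerate, then $\cG$ has a non-trivial classical automorphism.
\item Otherwise, restriction to $\bC^C$ is an isomorphism $\Qut(\cG)\cong\Qut(\Gamma)$.
\end{enumerate}
\end{theorem}

Thus $\Qut(\cG)$ is generically trivial exactly when the type is non-degenerate and $\Qut(\Gamma)$ is trivial. The last condition cannot be made computable, because quantum rigidity of classical graphs is undecidable \cite{DS}. For degenerate types we prove only that the group is non-trivial, apart from the case covered by Theorem \ref{th:sys}(2). Two special cases of Theorem \ref{th:main} are worth recording.

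\begin{corollary}
\begin{enumerate}[(1),wide]
\item If $B$ has no one-dimensional summand, then generic quantum rigidity and generic classical rigidity are both equivalent to the absence of (D1), (D2) and (D4).
\item On a non-tracial $M_n$, $n\ge2$, the generic quantum graph of type $d$ is quantum-rigid if and only if $1\le d\le n^2-2$.\qed
\end{enumerate}
\end{corollary}

Finally, choose the $d_{ab}=d_{ba}$ independently with the binomial laws $\mathrm{Bin}(n_an_b-\delta_{ab},p)$, and then choose $\cG$ of that type from the invariant measure on the Grassmannians. This model is $G(n,p)$ for $B=\bC^n$, and it is the model $QG(n,p)$ of \cite{CW} for a tracial $M_n$.

\begin{theorem}\label{th:rand}
Fix $0<p<1$ and $t>0$. On any finite quantum set, the probability that $\Qut(\cG)$ is non-trivial is $O((\dim B)^{-t})$, with a constant depending only on $p$ and $t$.
\end{theorem}

As in \cite[\S3]{CSW}, we look for fixed elements by iterating the adjacency matrix. This is a noncommutative form of the degree refinement used for random graphs in \cite{BES}. The new device is to complexify the Grassmannian and let one basis vector become isotropic. The adjacency matrix then has a pole, and the first two Laurent coefficients can be read off for all dimensions at once. The proofs do not use the rigidity theorem of \cite{CSW}.

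\section{Fixed elements and degenerations}\label{se:fix}

We take every $\rho_a$ diagonal, and ``generate'' always means as a unital algebra.

Our parameter spaces are connected real-analytic manifolds. Hence finitely many non-empty Zariski-open sets intersect in a set of full measure. Generating a given algebra, spanning it, and having simple spectrum are Zariski-open conditions on matrices that depend polynomially on the projections onto our subspaces. \emph{One example therefore suffices to prove that such a condition holds generically.}

We first recall why \eqref{eq:A} holds. In a block with density $\diag(\rho_k)$ we have $m^*(e_{ij})=\sum_k\rho_k^{-1}e_{ik}\otimes e_{kj}$. So for $K,L\in M_{n_a\times n_b}$,
\[
m\bigl((K\cdot K^*)\otimes(L\cdot L^*)\bigr)m^*(x)=\Tr(\rho_b^{-1}K^*L)\,KxL^* .
\]
A completely positive $A_{ab}$ has the form $\sum_i\lambda_iX_i\rho_b^{1/2}\cdot\rho_b^{1/2}X_i^*$ with orthonormal $X_i$ and $\lambda_i>0$. By the displayed formula, idempotence means that all $\lambda_i=1$, and reflexivity means that $\rho_a^{-1/2}\in T_{aa}$. Symmetry means that $\Phi_{T_{ba}}=\Psi_{T_{ab}}$, that is, $T_{ba}=T_{ab}^*$.

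Let $\alpha$ be the action of either kind of quantum automorphism group (see \cite{NT} for background), and let
\[
\cF:=\{x\in B:\alpha(x)=x\otimes1\}.
\]
This is a unital $*$-subalgebra, and the quantum group is trivial if and only if $\cF=B$. Put
\[
\phi_a:=\Tr(\rho_a^{-1}\,\cdot\,),\qquad E(x):=\sum_a\phi_a(x_a)z_a .
\]
Each $\phi_a$ is a faithful state on $M_{n_a}$. Part (1) of the next lemma is the argument of \cite[Proposition 1.1 and \S3]{CSW}.

\begin{lemma}\label{le:fix}
\begin{enumerate}[(1),wide]
\item For $\Qut(\cS\le B)$, the algebra $\cF$ is invariant under $\Phi_\cS$.
\item For $\Qut(\cG)$, it is invariant under $A$ and $E$.
\item For $\Qut(\cG)$, if $z_a\in\cF$ and $z_a\cF\cup\{\rho_a\}$ generates $M_{n_a}$, then $M_{n_a}\le\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For an orthonormal basis of $\cS$ we have $\alpha(X_j)=\sum_iX_i\otimes u_{ij}$ with $u$ unitary. For $x\in\cF$, therefore,
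\[
\alpha(\Phi_\cS(x))=\sum_{i,k}X_ixX_k^*\otimes\sum_ju_{ij}u_{kj}^*=\Phi_\cS(x)\otimes1 .
\]

(2) The claim for $A$ is immediate. The maps $m$ and $m^*$ are intertwiners, and so is left multiplication $\lambda_x$ by any $x\in\cF$. Hence $m(\id\otimes\lambda_x)m^*(1)=E(x)$ is fixed.

(3) Averaging over the Haar state gives a $\psi$-preserving conditional expectation onto $\cF$. The range of such an expectation is invariant under the modular group \cite{Tak}. So the commutant of $z_a\cF$ in $M_{n_a}$ is spanned by eigenvectors $x$ of $\Ad\rho_a$, say $\rho_ax\rho_a^{-1}=\lambda x$ with $\lambda>0$. Then $x^*x$ commutes with $\rho_a$ and with $z_a\cF$, so it is scalar and $x$ is invertible. Taking determinants gives $\lambda=1$, and thus $x$ is scalar. The bicommutant theorem finishes the proof.
\end{proof}

The following lemma supplies most of our examples. We write $W_\bC$ for the complexification of a real space $W$.

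\begin{lemma}\label{le:pole}
\begin{enumerate}[(1),wide]
\item Let $V\le B_{sa}$ be a real subspace, with the inner product of a faithful trace $\tau$, and let $1\le d<\dim V$. Take $0\ne N\in V_\bC$ with $\tau(N^2)=0$. Let $V_0\le V$ be the orthogonal complement of the real and imaginary parts of $N$, and let $W'\le V_0$ have dimension $d-1$. Put $N_s:=N+sN^*/2\tau(NN^*)$.

Every polynomial identity satisfied by the maps $\Phi_W$, for $W\le V$ of dimension $d$, is satisfied for $s\ne0$ by
\[
\Phi_s(x):=s^{-1}N_sxN_s+\Phi_{W'}(x).
\]
\item Let $1\le d<kn$. Take non-zero $X\in M_{k\times n}$ and $Y\in M_{n\times k}$ with $\Tr(XY)=0$. Let $V_0:=\{X,Y^*\}^\perp$, and let $T'\le V_0$ have dimension $d-1$. Put $X_s:=X+sY^*/\Tr(YY^*)$.

Every polynomial identity satisfied by the pairs $(\Phi_T,\Psi_T)$, for $T\le M_{k\times n}$ of dimension $d$, is satisfied for $s\ne0$ by
\[
\Phi_s(x):=s^{-1}X_sxY+\Phi_{T'}(x),\qquad \Psi_s(y):=s^{-1}YyX_s+\Psi_{T'}(y).
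\]
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\Phi$ and $\Psi$ are complex-linear functions of the orthogonal projection $P$ onto the subspace.

In (1) we have $\tau(N_s^2)=s$, and $\Phi_s$ is the value of that linear function at
\[
Z\longmapsto s^{-1}\tau(N_sZ)N_s+P_{W'}Z .
\]
This is an idempotent of rank $d$ on $V_\bC$, symmetric for the bilinear form $\tau(XY)$. Such idempotents form one orbit of $SO(V_\bC)$, and $SO(V)$ is Zariski-dense in that group.

In (2) use the rank-$d$ idempotent $Z\mapsto s^{-1}\Tr(YZ)X_s+P_{T'}Z$ and the Zariski density of $U(kn)$ in $GL_{kn}(\bC)$.
\end{proof}

We call $N$, or $(X,Y)$, \emph{isotropic} if it is as in Lemma \ref{le:pole}. Two elementary facts will help in choosing the data.

\begin{lemma}\label{le:trace}
Let $q\ne0$ be a complex-valued quadratic form on a Euclidean space $V_0$, or $q(Z)=b(Z,Z)\not\equiv0$ for a sesquilinear form $b$ on a Hilbert space $V_0$. If $2\le d\le\dim V_0$, then the sum of $q$ over an orthonormal basis of a generic $(d-1)$-dimensional subspace is non-zero.
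\end{lemma}
\begin{proof}
The sum is linear in the projection onto the subspace. Suppose that it always vanishes. Extend any unit vector $Z_1$ to an orthonormal family $Z_1,\dots,Z_d$, and put $\sigma:=\sum q(Z_i)$. Omitting $Z_i$ shows that $q(Z_i)=\sigma$ for all $i$. Hence $\sigma=d\sigma$, and $q(Z_1)=0$.
\end{proof}

\begin{lemma}\label{le:nu}
Let $\ell\ge3$, and let $H\le\bR^\ell$ be a hyperplane defined by an equation with all coefficients non-zero. Give $H$ any inner product. For a finite set $\Lambda\subset\bR$ there is an isotropic $\nu\in H_\bC$ with $\nu_i\ne\lambda\nu_j$ for all $i\ne j$ and $\lambda\in\Lambda$. If $\ell\ge4$, the same holds for finite $\Lambda\subset\bC$.
\end{lemma}
\begin{proof}
None of the forms $\nu_i-\lambda\nu_j$ vanishes on $H$. For real $\Lambda$, choose $\operatorname{Re}\nu\in H$ off their kernels, and then $\operatorname{Im}\nu\in H$ orthogonal to it and of the same length. For $\ell\ge4$ the isotropic cone is an irreducible quadric spanning $H_\bC$, so finitely many hyperplanes do not cover it.
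\end{proof}

\section{Generic operator systems}\label{se:sys}

Let $V:=\{X\in B_{sa}:\tau(X)=0\}$. An operator $d$-system is $\cS=\bC1\oplus W_\bC$ for a $d$-dimensional $W\le V$, and $\Phi_\cS=\id+\Phi_W$. Write $\tau(x)=\sum_{i=1}^\ell t_ix_{ii}$. A non-zero $N=\diag(\nu)$ is isotropic exactly when $\sum t_i\nu_i=\sum t_i\nu_i^2=0$.

For $B=M_n$ the next lemma is contained in the proof of \cite[Theorem 3.24]{CW}.

\begin{lemma}\label{le:simple}
If $\ell\ge3$ and $1\le d\le\dim B-2$, then $D$ generically has simple spectrum in $M_\ell$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:nu} there is an isotropic $N=\diag(\nu)$ with distinct $\nu_i^2$. In Lemma \ref{le:pole} we have $s\Phi_s(1)\to N^2$ as $s\to0$. So the discriminant of $D$ does not vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sys}]
(1) The hypotheses force $\ell\ge4$ or $B=M_3$. Choose an isotropic $N=\diag(\nu)$ with distinct $\nu_i^4$. For $\ell\ge4$ use Lemma \ref{le:nu}, and for $M_3$ take the three cube roots of unity.

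Apply Lemma \ref{le:pole}(1), and put $\Phi':=\id+\Phi_{W'}$. Let $D(s)$ and $D_2(s)$ be the images of $1$ under $\id+\Phi_s$ and its square. Then
\begin{equation}\label{eq:exp}
sD(s)=N_s^2+s\Phi'(1),\qquad s^2D_2(s)=\bigl(sD(s)\bigr)^2+sF+O(s^2),
\end{equation}
where
\[
F=N\Phi'(1)N+\Phi'(N^2)-N^2\Phi'(1)-\Phi'(1)N^2 .
\]
The summand $\id$ of $\Phi'$ contributes nothing to $F$. For $i\ne j$ in the same block, $F_{ij}$ is therefore the sum over an orthonormal basis of $W'$ of
\[
q_{ij}(Z):=\sum_kZ_{ik}Z_{kj}\,(\nu_i\nu_j+\nu_k^2-\nu_i^2-\nu_j^2).
\]

We claim that $q_{ij}\ne0$ on $V_0$, or equivalently on $(V_0)_\bC$. The latter space contains every element of $B$ with zero diagonal. For $B=M_3$, let $k$ be the third index. Then
\[
q_{ij}(e_{ik}+e_{kj})=3\nu_i\nu_j\ne0 .
\]
For $\ell\ge4$ we use
\[
q_{ij}\bigl(e_{ij}+\diag(y)\bigr)=(\nu_i-\nu_j)(\nu_jy_i-\nu_iy_j).
\]
The form $\nu_jy_i-\nu_iy_j$ is not of the shape $\sum_kt_k(\beta+\gamma\nu_k)y_k$. Indeed, its coefficients at two indices outside $\{i,j\}$ would force $\beta=\gamma=0$. So it is non-zero at some $y$ with $\sum t_ky_k=\sum t_k\nu_ky_k=0$. Subtracting a multiple of $\nu$ from $y$ changes none of this, and arranges that $\sum t_k\bar\nu_ky_k=0$ as well. Then $\diag(y)\in(V_0)_\bC$, and the claim follows.

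Since $\dim V_0=\dim B-3\ge d\ge2$, Lemma \ref{le:trace} provides a $W'$ with $F_{ij}\ne0$ for all $i\ne j$ in the same block.

For small $s$, conjugation by an element $1+O(s)$ of $B$ turns $sD(s)$ into a diagonal matrix $\Lambda_s=N^2+O(s)$. By \eqref{eq:exp} it turns $s^2D_2(s)$ into $\Lambda_s^2+sF+O(s^2)$. Both matrices have simple spectrum. The second has an eigenvector matrix $h\in B$ with
\[
h_{ii}=1,\qquad h_{ij}=\frac{sF_{ij}}{\nu_j^4-\nu_i^4}+O(s^2)\quad(i\ne j\text{ in the same block}).
\]
These entries are all non-zero for small $s\ne0$. The spectral idempotents of the two matrices are polynomials in them of degree $<\ell$. Their products
\[
e_{ii}\cdot he_{jj}h^{-1}=h_{ij}\,e_{ij}h^{-1}
\]
span $B$. By Lemma \ref{le:pole}, the $D^iD_2^j$ span $B$ generically, and Lemma \ref{le:fix} gives $\cF=B$. The same computation applies if the unit is left out, with $\Phi_W$ in place of $\Phi_\cS$, as in \cite[\S3]{CSW}.

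(2) Passing to $\bC1\oplus\cS^\perp$ does not change the quantum group, so assume that $W=\bR X$. By Lemma \ref{le:simple} we may take $D=1+X^2$ diagonal with simple spectrum. Then $X$ is diagonal and all $e_{ii}$ are fixed. Consequently
\[
\alpha(e_{ij})=e_{ij}\otimes g_{ij},\qquad g_{ij}g_{jk}=g_{ik},\qquad g_{ii}=1,
\]
with group-like $g_{ij}$; compare \cite[Corollary 1.4]{CSW}. The universal group with these relations is free of rank $\sum_a(n_a-1)$. The grading of $B$ by that group preserves $\tau$ and fixes $\cS$ pointwise, so it is the universal action.

For $B=M_n$ this grading also commutes with $\Phi_\cS$, which multiplies each $e_{ij}$ by a scalar. Passing to the complement replaces $\Phi_\cS$ by $n\Tr(\cdot)1+\id-\Phi_\cS$. So the conclusion holds for the adjacency matrix as well.

(3) The plane $W$ contains a non-zero traceless element of $M_2$. After conjugation it is therefore spanned by $e_{12}+e_{21}$ and a diagonal element. Thus $D$ is diagonal, generically with simple spectrum, and the action is a grading as in (2). It preserves $\cS$ if and only if $g_{12}=g_{12}^{-1}$.
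\end{proof}

\section{Generic quantum graphs}\label{se:graphs}

We first prove the generation results needed for one block or one edge. We then show that the blocks can be told apart, which is not automatic because quantum automorphisms need not preserve the center. After that the local results can be applied one block at a time.

\subsection{One block and one edge}

\begin{lemma}\label{le:codim}
Let $Y\in M_n$ be self-adjoint, and $p$ a projection of rank $0<j<n$. In the unitary conjugacy class of $Y$, the elements commuting with $p$ form finitely many submanifolds, each of real codimension at least
\[
2j(n-j)\,r(Y)/n .
\]
If equality holds for one of them, then all eigenvalues of $Y$ have the same multiplicity, and their number divides $j$.
\end{lemma}
\begin{proof}
The submanifolds are the orbits of $U(j)\times U(n-j)$. On such an orbit, let the eigenvalue $\lambda$ have multiplicity $j\beta_\lambda$ in the range of $p$ and $(n-j)\gamma_\lambda$ in its kernel. Then $\beta$ and $\gamma$ are probability vectors, and comparing stabilizers shows that the codimension is $2j(n-j)(1-\langle\beta,\gamma\rangle)$.

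The vector $\mu:=\frac jn\beta+(1-\frac jn)\gamma$ has largest entry $1-r(Y)/n$. Assume by symmetry that $\|\beta\|_2\ge\|\gamma\|_2$. Then
\[
\max_\lambda\mu_\lambda\ge\langle\mu,\beta\rangle\ge\langle\beta,\gamma\rangle .
\]
Equality forces $\beta=\gamma=\mu$, and then forces $\mu$ to be uniform.
\end{proof}

The next statement is a self-adjoint analogue of Gerhardt's criterion for generating $SL_n$ by conjugacy classes \cite{Ger} (see also \cite{BGG}). We include the short proof.

\begin{lemma}\label{le:gen}
Let $Y_1,\dots,Y_k\in M_n$ be self-adjoint and non-scalar, with $\sum r(Y_i)\ge n$. Then suitable unitary conjugates of the $Y_i$ generate $M_n$, unless $k=2$, $n\ge4$, and each $Y_i$ has two eigenvalues of multiplicity $n/2$.
\end{lemma}
\begin{proof}
A non-generating tuple commutes with a projection of some rank $0<j<n$, and these projections form a manifold of dimension $2j(n-j)$. By Lemma \ref{le:codim}, the tuples commuting with a given one have codimension at least $2j(n-j)$. If the inequality is always strict, the non-generating tuples form a null set.

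Equality requires that $\sum r(Y_i)=n$ and that each $Y_i$ have equal multiplicities, so that $r(Y_i)\ge n/2$. Then $k=2$ and both matrices have two eigenvalues. It also requires that $j$ be even, whence $n\ge4$.
\end{proof}

\begin{lemma}\label{le:edge}
Let $k,n\ge2$ and $1\le d<kn$. Put $c:=\min(d,kn-d)$, and let $T$ range over the $d$-dimensional subspaces of $M_{k\times n}$.
\begin{enumerate}[(1),wide]
\item Let $\rho\in M_n$ be diagonal and positive definite. For some $T$, the matrix $\Phi_T(\rho)$ has a simple eigenvalue, and $r(\Phi_T(\rho))=\min(cn,k-1)$.
\item If $cn\ge k$, then $\Phi_T(M_n)$ generically generates $M_k$.
\item If $k\ge n$, $c\ge2$ and $(k,n)\ne(2,2)$, then $\Psi_T(1)$, $\Psi_T\Phi_T(1)$ and $\Psi_T\Phi_T\Psi_T(1)$ generically generate $M_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Phi_T+\Phi_{T^\perp}=\Tr(\cdot)1$, and likewise for $\Psi$. So we may assume that $d=c\le kn/2$.

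(1) Put $k':=\min(k,dn)$. Divide the first $k'$ rows into $q\le d$ consecutive groups, all of size $n$ except perhaps the last. To each group assign the unit vector $\sum_i\sqrt{w_i}\,e_{i,j(i)}$. Here $i$ runs through the group, $j(i)\equiv i\pmod n$, and the $w_i>0$ sum to $1$. If $q<d$, then $k'=k$, and we add $d-q$ of the $kn-k\ge d$ unused matrix units. Let $T$ be the span of these $d$ orthonormal vectors.

The matrix $\Phi_T(\rho)$ is diagonal. Its $i$-th entry is $0$ for $i>k'$, and is $w_i\rho_{j(i)}$ plus a non-negative constant for $i\le k'$. At most one group is a singleton. Of any two of the first $k'$ entries, one can therefore be raised without raising the other. So for generic weights these $k'$ entries are positive and distinct, which proves (1).

(2) Suppose that a projection $p\in M_k$ of rank $0<j<k$ commutes with $\Phi_T(M_n)$. Then $\Phi_{(1-2p)T}=\Phi_T$, so $(1-2p)T=T$. Thus $P_T$ commutes with left multiplication by $p$, which is a projection of rank $jn$ on $\bC^{kn}$.

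By Lemma \ref{le:codim}, such $T$ have codimension at least $2j(k-j)cn/k\ge2j(k-j)$. Equality would require both $cn=k$ and $c=kn/2$, which is impossible. Letting $p$ vary, we obtain a null set of $T$.

(3) Suppose first that $n\ge3$. In Lemma \ref{le:pole}(2) take $X=\sum_{i\le n}\lambda_ie_{ii}$ and $Y=\sum_{i\le n}e_{ii}$, with distinct non-zero $\lambda_i$ summing to $0$. As $s\to0$,
\[
s\Psi_s(1)\to YX=\diag(\lambda),\qquad s\bigl(\Psi_s\Phi_s(1)-\Psi_s(1)^2\bigr)\to F,
\]
where $F$ is the sum over an orthonormal basis of $T'$ of
\[
q(Z):=YZZ^*X+Z^*XYZ-YXZ^*Z-Z^*ZYX .
\]
For distinct $i,j,l\le n$, the matrix $Z=e_{il}+e_{jl}$ lies in $V_0$, and $q(Z)_{ij}=\lambda_j\ne0$. Since $2\le d\le kn-2=\dim V_0$, Lemma \ref{le:trace} lets us make all off-diagonal entries of $F$ non-zero. Then $\diag(\lambda)$ and $F$ generate $M_n$. Hence so do $\Psi_s(1)$ and $\Psi_s\Phi_s(1)$ for small $s$.

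Now let $n=2<k$, so that $2\le d\le k$. Let $(f_i)$ be the standard basis of $\bC^k$. Let $T$ be spanned by the orthonormal matrices with columns
\[
\Bigl(\tfrac{\sqrt3}2f_1,\ \tfrac12f_1\Bigr),\qquad
\tfrac1{\sqrt2}\Bigl(f_2,\ -\tfrac{\sqrt3}2f_2+\tfrac12f_3\Bigr),\qquad
(f_i,0)\quad(3\le i\le d).
\]
Then $\Psi_T(1)=\diag(d-\frac34,\frac34)$, so $e_{11}$ is a linear combination of $1$ and $\Psi_T(1)$. The $(1,2)$ entry of the self-adjoint matrix $\Psi_T\Phi_T(e_{11})$ is
\[
\tfrac34\cdot\tfrac{\sqrt3}4-\tfrac12\cdot\tfrac{\sqrt3}4\ne0 .
\]
So the three matrices generate $M_2$.
\end{proof}

We now fix a type, and write
\[
Y_{ab}:=A_{ab}(1),\qquad D:=A1,\qquad D_a=\sum_bY_{ab}.
\]
If $ab$ is not active, then $A_{ab}$ is $\delta_{ab}\id$ or $\psi(\cdot)1$, and $Y_{ab}$ is a constant scalar. For $u\in C$, the matrix $Y_{au}$ is the projection onto $T_{au}\le\bC^{n_a}$, and
\begin{equation}\label{eq:leg}
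A_{ua}(x)=\Tr\bigl(Y_{au}\rho_a^{1/2}x\rho_a^{1/2}\bigr).
\end{equation}
For a loop we write $T_{aa}=\bC\rho_a^{-1/2}\oplus W_\bC$, so that $Y_{aa}=1+\Phi_W(\rho_a)$. Here $W$ is a subspace of $V=\{X=X^*:\Tr(X\rho_a^{-1/2})=0\}$, and Lemma \ref{le:pole}(1) applies with $\tau=\Tr$.

Call a loop on a tracial block $M_2$ \emph{hidden}, and every other active edge \emph{visible}. For a hidden loop, $Y_{aa}$ is a constant scalar. A computation with the Pauli matrices shows that $A_{aa}$ then has two distinct eigenvalues on the traceless matrices, with eigenspaces $W_\bC$ and its orthogonal complement.

\begin{lemma}\label{le:loop}
Let $ab$ be a visible edge with $a,b\in Q$, possibly a loop.
\begin{enumerate}[(1),wide]
\item For any fixed self-adjoint $Z\in M_{n_a}$, the spectrum of $Y_{ab}+Z$ is not constant as $T_{ab}$ varies.
\item If $a=b$ is not tracial, then $Y_{aa}$ and $\rho_a$ generically generate $M_{n_a}$.
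\end{enumerate}
\end{lemma}
\begin{proof}
For a loop write $n=n_a$ and $\rho_a=\rho=\diag(\rho_i)$. If $n=2$ and $\rho_1\ne\rho_2$, we use the isotropic matrix
\begin{equation}\label{eq:N2}
N=\begin{pmatrix}\sqrt{\rho_1}&\beta\\ \beta&-\sqrt{\rho_2}\end{pmatrix},\qquad \beta^2=-\frac{\rho_1+\rho_2}2 .
\end{equation}
Its determinant is $\frac12(\sqrt{\rho_1}-\sqrt{\rho_2})^2\ne0$.

(1) If the spectrum were constant, then by connectedness so would be the characteristic polynomial. By Lemma \ref{le:pole}, the residue $X\rho_bY$ or $N\rho N$ would then be nilpotent for all isotropic data. For $a\ne b$ this fails at $X=e_{11}+e_{22}$, $Y=e_{11}-e_{22}$. For a loop it fails at any diagonal isotropic $N$ if $n\ge3$, and at \eqref{eq:N2} if $n=2$.

(2) By Lemma \ref{le:pole} it suffices to find an isotropic $N$ such that $N\rho N$ and $\rho$ generate $M_n$. For $n=2$ use \eqref{eq:N2}: both off-diagonal entries of $N\rho N$ equal $\beta(\rho_1^{3/2}-\rho_2^{3/2})\ne0$.

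For $n\ge3$, Lemma \ref{le:nu} gives an isotropic $\diag(\nu)$ such that the $\rho_i\nu_i^2$ are distinct and $\rho_i\nu_i+\rho_j\nu_j\ne0$ for $i\ne j$. Let $J$ have zero diagonal and all other entries $1$. It is tangent to the isotropic cone at the smooth point $\diag(\nu)$. So there is a curve $N(\varepsilon)=\diag(\nu)+\varepsilon J+O(\varepsilon^2)$ in that cone.

Put $R(\varepsilon):=N(\varepsilon)\rho N(\varepsilon)$. As $\varepsilon\to0$, the matrix $R(\varepsilon)$ tends to $\diag(\rho_i\nu_i^2)$, and $\varepsilon^{-1}[\rho,R(\varepsilon)]$ tends to the matrix with entries
\[
(\rho_i-\rho_j)(\rho_i\nu_i+\rho_j\nu_j).
\]
The pairs with $\rho_i\ne\rho_j$ form a connected graph, so the two limits generate $M_n$. Hence $R(\varepsilon)$ and $\rho$ generate $M_n$ for small $\varepsilon\ne0$.
\end{proof}

We shall use the following observation. Let $a\in Q$. If $b\ne a$, replacing $T_{ab}$ by $wT_{ab}$ conjugates $Y_{ab}$ by the unitary $w$ and leaves the other summands of $D_a$ unchanged. For a loop on a tracial block, the same is achieved by $wT_{aa}w^*$. For a visible edge, $Y_{ab}$ is generically non-scalar: this is clear for legs, and follows from Lemmas \ref{le:simple}, \ref{le:edge}(1) and \ref{le:loop}(2) otherwise. Hence
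\begin{equation}\label{eq:nonscalar}
\text{a sum of $Y_{ab}$ over a non-empty set of visible edges at $a$ is generically non-scalar.}
\end{equation}

\subsection{Telling the blocks apart}

In this subsection the type is non-degenerate, and $\cF$ refers to $\Qut(\cG)$. Since (D1) and (D2) are excluded, every $a\in Q$ has a visible edge. So $D_a$ is generically non-scalar.

\begin{proposition}\label{pr:sep}
Generically, $z_a\in\cF$ for all $a\in Q$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:fix}, the central elements $E(D^j)$ and $E(D\cdot AD)$ are fixed. They depend polynomially on $\cG$. It therefore suffices to show that, for $a\in Q$ and $b\ne a$, one of them has different $a$- and $b$-components for some $\cG$.

Suppose not. Then, for every $\cG$, the matrices $D_a$ and $D_b$ have the same moments in the faithful states $\phi_a$ and $\phi_b$, and hence the same spectrum. As $D_a$ is generically non-scalar, $b\in Q$. The roles of $a$ and $b$ are now symmetric.

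\emph{Step 1: neither block has a hidden loop.} If $a$ had one, then neither $D$ nor $E(D\cdot AD)_b$ would depend on $T_{aa}$. But $E(D\cdot AD)_a$ would depend on it through the term $\phi_a(D_aA_{aa}(D_a))$, because $D_a$ is generically non-scalar and $A_{aa}$ has two eigenvalues on traceless matrices.

\emph{Step 2: $ab$ is the only active edge at $a$ and at $b$.} The matrix $D_b$ involves only the edges at $b$. So it suffices to check that the moments of $D_a$ depend on $T_{ae}$ for every active edge $ae$.
\begin{itemize}[wide]
\item If $e\in Q$, this is Lemma \ref{le:loop}(1).
\item If $ae$ is a leg and $a$ is not tracial, the first moment contains the non-constant term $\Tr(\rho_a^{-1}Y_{ae})$.
\item If $ae$ is a leg and $a$ is tracial, then $a$ has another active edge, since (D1) fails. By \eqref{eq:nonscalar}, $D_a=Y_{ae}+Z$ with $Z$ generically non-scalar. The second moment varies with $Y_{ae}$ through $2\phi_a(Y_{ae}Z)$.
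\end{itemize}

\emph{Step 3: an isolated edge.} With $T=T_{ab}$ we now have
\[
D_a=\Phi_T(\rho_b)+\kappa_a,\qquad D_b=\Psi_T(\rho_a)+\kappa_b
\]
for constants $\kappa_a,\kappa_b$. Apply Lemma \ref{le:pole}(2) to the identity $\phi_a(D_a^2)=\phi_b(D_b^2)$. The coefficients of $s^{-2}$ give
\begin{equation}\label{eq:res}
\phi_a\bigl((X\rho_bY)^2\bigr)=\phi_b\bigl((Y\rho_aX)^2\bigr)\qquad\text{whenever }\Tr(XY)=0 .
\end{equation}

If $\rho_a$ is not scalar, choose vectors $\xi\perp\zeta$ with $\zeta^*\rho_a\xi\ne0$. Put $X=\xi\eta^*$ and $Y=\eta\zeta^*$ for any $\eta\ne0$. The left side of \eqref{eq:res} vanishes and the right side does not. So $a$ is tracial, and by symmetry so is $b$.

Taking $X=e_{11}+e_{22}$ and $Y=e_{11}-e_{22}$ in \eqref{eq:res} gives $2n_b^2/n_a=2n_a^2/n_b$. So $n_a=n_b=:n$, and the first moments give $\kappa_a=\kappa_b$. Thus $\Phi_T(1)$ and $\Psi_T(1)$ always have the same spectrum. Passing to $T^\perp$ if necessary, we may assume that $\dim T=c:=c_{ab}$. Since (D4) fails, $2\le c\le n^2/2$.

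Let $T$ be spanned by the first $c$ matrix units, read row by row. The largest eigenvalues of $\Phi_T(1)$ and $\Psi_T(1)$ are $\min(c,n)$ and $\lceil c/n\rceil$. These differ, a contradiction.
\end{proof}

\begin{proposition}\label{pr:blocks}
Generically, $\cF$ contains the indicator functions of all marked subsets of $\Gamma$, and contains $M_{n_a}$ for every $a\in Q$ that is not a switch.
\end{proposition}
\begin{proof}
By Proposition \ref{pr:sep}, the $z_a$ for $a\in Q$ and $z_C:=\sum_{u\in C}z_u$ are fixed. So the components $A_{ab}$ for $a,b\in Q$, and the components $A_{aC}$ and $A_{Ca}$ to and from $\bC^C$, send fixed elements to fixed elements. In particular $D_a\in\cF$.

By \eqref{eq:leg}, the function $A_{Ca}(1)$ equals $\Tr\rho_a$ on $K_a$, lies strictly between $0$ and $\Tr\rho_a$ on $L_a$, and vanishes elsewhere. Hence the indicators of $K_a$ and $L_a$ are fixed. From now on $a\in Q$ is not a switch.

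\emph{Step 1: hidden loops.} Suppose that $a$ has a hidden loop. Generically, the traceless part of $D_a$ is non-zero and is not an eigenvector of $A_{aa}$. Then $D_a$ and $A_{aa}(D_a)$ generate $M_2$, so $M_{n_a}\le\cF$.

\emph{Step 2: legs.} We show that $z_u\in\cF$ for $u\in L_a$. Given distinct $u,v\in L_a$, it suffices to find a fixed $x\in M_{n_a}$ with $A_{ua}(x)\ne A_{va}(x)$ generically.

If $a$ is not tracial, take $x=1$. If $a$ has a hidden loop, every $x$ is fixed, and $Y_{au}\ne Y_{av}$ generically. In the remaining case $a$ has a third active edge. Otherwise the failure of (D1) would give $c_{au}=c_{av}=n_a/2$, and $a$ would be a switch or satisfy (D3). So $D_a=Y_{au}+Y_{av}+Z$ with $Z$ generically non-scalar, and
\[
A_{ua}(D_a)-A_{va}(D_a)=n_a\bigl(d_{au}-d_{av}+\Tr((Y_{au}-Y_{av})Z)\bigr)
\]
is not identically zero.

It follows that $Y_{ab}\in\cF$ for every active edge $ab$. For the remaining steps assume that $a$ has no hidden loop. Let $\mathcal Y_a$ be the list of these $Y_{ab}$, together with $\rho_a$ if $a$ is not tracial.

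\emph{Step 3: $\mathcal Y_a$ has at least two members.} By Lemma \ref{le:fix}(3), it is enough to show that they generically generate $M_{n_a}$. If $a$ is not tracial and has a loop, this is Lemma \ref{le:loop}(2).

Otherwise the $Y_{ab}$ can be conjugated independently. We can first choose them so that
\begin{itemize}[wide]
\item $r(Y_{ab})=c_{ab}$ for a leg;
\item $r(Y_{ab})=\min(c_{ab}n_b,n_a-1)$, with a simple eigenvalue, for $b\in Q$. This uses Lemma \ref{le:edge}(1) if $b\ne a$, and Lemma \ref{le:simple} if $b=a$.
\end{itemize}
The sum of $r$ over $\mathcal Y_a$ is at least $n_a$. This is clear if one term equals $n_a-1$, and otherwise it is the negation of (D1). The exception in Lemma \ref{le:gen} allows no simple eigenvalue, so it could occur only in case (D3). Hence suitable conjugates of the members of $\mathcal Y_a$ generate $M_{n_a}$. An overall conjugation puts $\rho_a$ back in place.

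\emph{Step 4: $\mathcal Y_a$ has one member.} Then $a$ is tracial and has a single active edge $ab$. Since (D1) fails, $c_{ab}n_b\ge n_a$, so this edge is not a leg.

If it is a loop, then $c_{aa}\ge2$ because (D2) fails. Theorem \ref{th:sys}(1) shows that $A_{aa}(1)$ and $A_{aa}^2(1)$ generically generate $M_{n_a}$.

If $b\ne a$, then $b$ is not a switch. If $b$ is covered by Step 1 or Step 3, then $M_{n_b}\le\cF$, and Lemma \ref{le:edge}(2) gives $M_{n_a}\le\cF$. Otherwise $b$ is also tracial with $ab$ as its only active edge, and we may assume that $n_a\ge n_b$. The failure of (D1) and (D4) gives $c_{ab}\ge2$ and $(n_a,n_b)\ne(2,2)$. Now Lemma \ref{le:edge}(3) gives $M_{n_b}\le\cF$, and Lemma \ref{le:edge}(2) again gives $M_{n_a}\le\cF$.
\end{proof}

\subsection{The generic quantum automorphism group}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) It suffices to find a non-central unitary $w=(w_a)\in B$ that commutes with $\rho$ and satisfies $w_aT_{ab}w_b^*=T_{ab}$ for all $a,b$. Then $\Ad w$ is a non-trivial automorphism of $\cG$. Inactive edges impose no further condition. A subspace is preserved if and only if its orthogonal complement is, so we may assume that $d_{ab}=c_{ab}$ on active edges. All components of $w$ not mentioned below are $1$.
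\begin{itemize}[wide]
\item In case (D1) there is no loop at $a$. The ranges of the matrices in the active $T_{ab}$ span at most $\sum_bc_{ab}n_b$ dimensions. So some eigenvector of $\rho_a$ is orthogonal to all of them. Let $w_a$ be the reflection in that vector.
\item In case (D2), take a non-scalar $w_a$ commuting with the self-adjoint matrix that spans $W$.
\item In case (D3), $w_a$ need only commute with two projections. Two projections generate an algebra whose irreducible representations have dimension at most $2$. As $n_a\ge4$, their commutant is not scalar.
\item In case (D4) with $c_{ab}=1$, choose bases in which the matrix spanning $T_{ab}$ is diagonal. Let $w_a=w_b$ be a non-scalar diagonal unitary.
\item In case (D4) with $c_{ab}=n_a=2$, the determinant is generically a non-degenerate quadratic form on $T_{ab}$. Then $T_{ab}$ is spanned by $\xi_1\eta_1^*$ and $\xi_2\eta_2^*$, for bases $(\xi_i)$ and $(\eta_i)$ of $\bC^2$. Any two lines in $\bC^2$ are exchanged by a unitary. Let $w_a$ exchange the lines $\bC\xi_i$, and let $w_b$ exchange the lines $\bC\eta_i$.
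\end{itemize}

(2) By Propositions \ref{pr:sep} and \ref{pr:blocks}, the action of $\Qut(\cG)$ restricts to $\bC^C$, commutes there with the adjacency matrix of $\Gamma$, and fixes the marked sets. This gives a Hopf $*$-algebra morphism
\[
\pi:\cO(\Qut(\Gamma))\longrightarrow\cO(\Qut(\cG)).
\]
The blocks in $Q$ that are not switches are fixed pointwise. A switch $a$ with $L_a=\{u,v\}$ is generically generated by the two rank-one projections $Y_{au}=A_{aC}(z_u)$ and $Y_{av}=A_{aC}(z_v)$. So all coefficients of the action lie in the image of $\pi$, and $\pi$ is onto.

To construct a left inverse, we extend the action of $\Qut(\Gamma)$ from $\bC^C$ to $B$. Let it be trivial on the blocks in $Q$ that are not switches. For a switch as above, the set $\{u,v\}$ is marked, so
\[
z_u\mapsto z_u\otimes q+z_v\otimes(1-q),\qquad z_v\mapsto z_v\otimes q+z_u\otimes(1-q)
\]
for a projection $q$. This is the pullback of the flip action of $\mathbb Z/2$. Choose a self-adjoint unitary $w\in M_2$ with $wY_{au}w=Y_{av}$, and act on the block $a$ by
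\[
x\longmapsto x\otimes q+wxw\otimes(1-q).
\]
The resulting action on $B$ preserves $\psi$. It commutes with the component of $A$ on $\bC^C$, by the definition of $\Qut(\Gamma)$. It commutes with $A_{ab}$ for $a,b\in Q$, because such a component is either $\delta_{ab}\id$, or $\psi(\cdot)1$, or a map between blocks fixed pointwise. Finally, it commutes with
\[
A_{aC}(f)=\sum_{u\in K_a}f(u)z_a+\sum_{u\in L_a}f(u)Y_{au},\qquad
A_{Ca}(x)=\psi(x)1_{K_a}+\sum_{u\in L_a}A_{ua}(x)z_u .
\]
Indeed, $K_a$ is marked, and the points of $L_a$ are either fixed or exchanged together with the $Y_{au}$. The universal property of $\Qut(\cG)$ now yields a left inverse of $\pi$.
\end{proof}

\section{Random quantum graphs}

We use the following classical result \cite[\S2]{CW}. For fixed $0<p<1$ and every $t>0$, the graph $G(n,p)$ has non-trivial quantum automorphism group with probability $O(n^{-t})$.

\begin{proof}[Proof of Theorem \ref{th:rand}]
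Since $\dim B\le\ell^2$, it is enough to bound the probability by $O(\ell^{-t})$ for every $t$. Generic properties hold almost surely for each type. By Theorem \ref{th:main} we therefore need only control the type.

A block $a\in Q$ that satisfies one of (D1)--(D4), or is a switch, has $\sum_bc_{ab}\le n_a$. Realize each $d_{ab}$ as a sum of Bernoulli trials, and arrange these in disjoint pairs. Then $c_{ab}$ is at least the number of pairs with different outcomes. For fixed $a\in Q$ the total number of pairs is
\[
\sum_b\Bigl\lfloor\frac{n_an_b-\delta_{ab}}2\Bigr\rfloor\ge\frac{n_a\ell}4 ,
\]
and each has different outcomes independently with probability $2p(1-p)$. By Chernoff's bound, $\sum_bc_{ab}\le n_a$ has probability $O(e^{-\varepsilon\ell})$ for some $\varepsilon=\varepsilon(p)>0$. So, outside an event of probability $O(\ell e^{-\varepsilon\ell})$, the type is non-degenerate and has no switches.

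It remains to consider $\Qut(\Gamma)$. If $|C|\ge\ell/2$, the graph underlying $\Gamma$ is $G(|C|,p)$, and the classical result applies.

Otherwise $\sum_{a\in Q}(n_a-1)\ge\ell/4$. Put $\theta:=\max(p,1-p)$. A given $u\in C$ lies in no $L_a$ with probability
\[
\prod_{a\in Q}\bigl(p^{n_a}+(1-p)^{n_a}\bigr)\le\theta^{\ell/4}.
\]
Outside a further event of probability at most $\ell\theta^{\ell/4}$, every singleton in $C$ is therefore marked, and $\Qut(\Gamma)$ is trivial.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BES}
L.~Babai, P.~Erd\H{o}s, and S.~M. Selkow.
Random graph isomorphism.
{\em SIAM J. Comput.}, 9:628--635, 1980.

\bibitem{BCE}
M.~Brannan, A.~Chirvasitu, K.~Eifler, S.~Harris, V.~Paulsen, X.~Su, and M.~Wasilewski.
Bigalois extensions and the graph isomorphism game.
{\em Commun. Math. Phys.}, 375:1777--1809, 2020.

\bibitem{BGG}
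T.~C. Burness, S.~Gerhardt, and R.~M. Guralnick.
Topological generation of simple algebraic groups.
{\em J. Eur. Math. Soc.}, 27:2865--2951, 2025.

\bibitem{CSW}
A.~Chirvasitu, P.~M. So{\l}tan, and M.~Wasilewski.
Quantum-rigid random quantum graphs.
arXiv:2510.21503, 2025.

\bibitem{CW}
A.~Chirvasitu and M.~Wasilewski.
Random quantum graphs.
{\em Trans. Amer. Math. Soc.}, 375:3061--3087, 2022.

\bibitem{DS}
J.~van Dobben de Bruyn and W.~Slofstra.
An Adian--Rabin theorem for quantum automorphism groups of graphs.
arXiv:2610.40590, 2026.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
Asymmetric graphs.
{\em Acta Math. Acad. Sci. Hungar.}, 14:295--315, 1963.

\bibitem{Ger}
S.~Gerhardt.
Topological generation of special linear groups.

\bibitem{LMR}
M.~Lupini, L.~Man\v{c}inska, and D.~E. Roberson.
Nonlocal games and quantum permutation groups.
{\em J. Funct. Anal.}, 279:108592, 2020.

\bibitem{MRV}
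B.~Musto, D.~Reutter, and D.~Verdon.
A compositional approach to quantum functions.
{\em J. Math. Phys.}, 59:081706, 2018.

\bibitem{NT}
S.~Neshveyev and L.~Tuset.
{\em Compact quantum groups and their representation categories}.
Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{Tak}
M.~Takesaki.
Conditional expectations in von Neumann algebras.
{\em J. Funct. Anal.}, 9:306--321, 1972.

\bibitem{Was}
M.~Wasilewski.
On quantum Cayley graphs.
{\em Doc. Math.}, 29(6), 2024. arXiv:2306.15315.

\end{thebibliography}
\end{document}
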